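\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\eta}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\OT}{{\mathcal{O}}_2}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\Cr}{C^*_{\mathrm{r}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{{\mathrm{Prim}}}
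\newcommand{\card}{{\mathrm{card}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}
\newcommand{\ca}{C*-algebra}

\title[Pure infiniteness and exactness]{Pure infiniteness of
 crossed products and exactness of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 20F65, 46L05, 46L35.}

\begin{document}

\begin{abstract}
Pasnicu and Phillips proposed that crossed products by arbitrary
discrete groups preserve pure infiniteness.
We show that this fails for every countable group which is not exact.
More precisely, a countably infinite group is exact if and only if
the reduced crossed product of its Bernoulli shift with base
$C (Y, {\mathcal{O}}_2),$ for the Cantor set~$Y,$ is purely infinite.
Weak pure infiniteness, the ideal property, the weak ideal property,
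and residual~(SP) of this crossed product also characterize exactness.
The action is spectrally free, and the algebra acted on is nuclear,
${\mathcal{O}}_2$-stable, and of real rank zero.

We also construct an action of a finitely generated group
on~${\mathcal{O}}_2$ such that every separable C*-algebra is a hereditary
subalgebra of a quotient of the reduced crossed product.
Finally, we give a strongly pointwise outer action of~${\mathbb{Z}}$
which is not spectrally free,
answering a second question of Pasnicu and Phillips.
\end{abstract}

\maketitle

We show that reduced crossed products need not preserve pure
infiniteness, and that the failure occurs for every countable
nonexact group.
The problem comes from work of Pasnicu and Phillips.
In the introductions to \cite{PP1} and~\cite{PP} they propose,
as the strongest statement to be hoped for,
that pure infiniteness in the sense of~\cite{KR}
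passes to crossed products by arbitrary discrete groups.
Their corresponding proposal for the ideal property
assumes exactness and outerness.
The one for pure infiniteness assumes neither.
They prove (Theorem 6.8(1) of~\cite{PP})
that the two properties together pass to reduced crossed products
by exact spectrally free actions.

We prove three things.
\begin{itemize}
\item
Let $Y$ be the Cantor set,
and let a countably infinite group~$G$ act on
$\bigotimes_{G} C (Y, \OT) \cong C (Y, \OT)$ by the Bernoulli shift.
The reduced crossed product is purely infinite
if and only if $G$ is exact.
The same is true with pure infiniteness replaced by
weak pure infiniteness, the ideal property, the weak ideal property,
residual~(SP), or topological dimension zero
(Theorem~\ref{T_Main}).
\item
There is an action of a finitely generated group on~$\OT$
such that every separable \ca{} is a hereditary subalgebra
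of a quotient of the reduced crossed product.
There is also a spectrally free action with this property
on the tensor product of $\OT$ with an AF~algebra
(Theorem~\ref{T_Univ}).
So no nontrivial residual property of the kind studied
in Section~5 of~\cite{PP} holds for these crossed products.
\item
Strong pointwise outerness does not imply spectral freeness
for actions of~$\Z$ (Theorem~\ref{T_SPO}).
This answers Question~1.16 of~\cite{PP}.
\end{itemize}
The distinction between weak, ordinary, and strong pure infiniteness
(introduced in~\cite{KR2};
they are shown to agree for exact algebras in~\cite{OAI})
plays no role.
The algebras in the first two results have the strongest
of these properties,
and in the counterexamples the crossed products lack the weakest.

Earlier results point the other way.
The reduced crossed product of a purely infinite simple \ca{}
by a pointwise outer action is purely infinite,
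whether or not the group is exact (Lemma~10 of~\cite{KK}).
All crossed products of Kirchberg algebras by countable amenable groups
are purely infinite (Theorem~3.4 of~\cite{Sz}).
For nonsimple algebras, the criteria of
\cite{RS}, \cite{GS}, \cite{PP}, \cite{KS}, and~\cite{KM}
assume some form of exactness,
which is used to identify the ideals of the crossed product.
It has been known since \cite{Gr} and~\cite{HLS}
that further ideals appear when exactness fails.
These ideals can perfectly well be purely infinite,
as one sees by tensoring a nonexact action
with the trivial action on~$\OT.$

Our main observation is that the Bernoulli shift on
$\bigotimes_G \OT$ behaves quite differently from the trivial action.
On the subquotient which measures the failure of exactness,
it can be replaced by the shift on a commutative algebra,
the base being the state space of~$\OT$
(Proposition~\ref{P_Fact}).
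The isometries of~$\OT$ are then of no help in comparing
positive elements.
This is related to the classical fact that,
for asymptotically abelian systems,
the compression to the invariant vectors is commutative
(\cite{LR}; see also~\cite{St}).
Once the coefficients are commutative, there is an obstruction
to comparison of the type found in \cite{DD}, \cite{Ro1}, and~\cite{GK}.
We obtain it from the Kakutani--Fan--Glicksberg fixed point theorem,
which also figures in the recent work~\cite{KInj} on $K_1$-injectivity.
Nonexactness enters through the theorem of Roe and Willett~\cite{RW}
on ghost operators.

In Theorem~\ref{T_Main},
the implications which start from exactness are due to
Pasnicu and Phillips; the converses are new.
We do not treat arbitrary actions of exact groups.
Also, we show that residual hereditary infiniteness fails
only for some nonexact groups.
See Question~\ref{Q_RHI}.

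Section~\ref{S_Bern} contains the observation on Bernoulli shifts.
The characterization of exactness is proved in Section~\ref{S_Nonex},
and the universal example is constructed in Section~\ref{S_Univ}.
Section~\ref{S_SPO}, on strong pointwise outerness,
is independent of the others.

Groups are countable and discrete, and tensor products are minimal.
Result numbers for~\cite{PP} refer to the arXiv version of August 2013.
For an action $\bt \colon G \to \Aut (B),$
we write $u_g$ for the standard unitaries
and $E \colon \Cr (G, B, \bt) \to B$
for the standard faithful conditional expectation.
A representation $\pi$ of~$B$ on~$H$
induces a representation $\Ind \pi$ of $\Cr (G, B, \bt)$ on $l^2 (G, H),$
which we write in the form
\[
\big( (\Ind \pi) (b u_g) \xi \big) (x) = \pi (\bt_x (b)) \xi (x g).
\]
An equivariant unital completely positive map induces a unital
completely positive map of the reduced crossed products
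(Exercise 4.1.4 of~\cite{BO}).
A group is exact if all its actions are exact.

Cuntz subequivalence and equivalence are written $\precsim$ and~$\sim.$
A \ca~$A$ is weakly purely infinite if there is $n \in \N$
such that $a \otimes 1_n$ is properly infinite
for every nonzero $a \in A_{+}.$
It is purely infinite exactly when one can take $n = 1$
(Theorem~4.16 of~\cite{KR}).
It has the ideal property if each ideal is generated by its projections,
and topological dimension zero if the compact open sets
form a base for $\Prim (A).$
The remaining properties are conveniently described as follows.

\begin{dfn}\label{D_HSQ}
A {\emph{hereditary subquotient}} of a \ca~$A$
is a \ca{} isomorphic to a hereditary subalgebra of a quotient of~$A.$
\end{dfn}

Surjections carry hereditary subalgebras to hereditary subalgebras,
and each ideal of a hereditary subalgebra
is its intersection with an ideal of~$A.$
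So the hereditary subquotients are also the quotients
of hereditary subalgebras, and the relation is transitive.
In the language of Section~5 of~\cite{PP},
$A$ is residually hereditarily in an upwards directed class~$\CC$
if all its nonzero hereditary subquotients~$H$ are in~$\CC.$
Residual~(SP) means that each such $H$ contains a nonzero projection,
the weak ideal property means that each $K \otimes H$ does
(see the proof of Theorem~8.5 of~\cite{PP}),
and residual hereditary infiniteness means that
each $H$ contains an infinite positive element.

\section{Bernoulli shifts and the defect of an action}\label{S_Bern}

In this section we compare the Bernoulli shift on $\bigotimes_G \OT$
with a commutative shift.
We begin by naming the subquotient on which the comparison takes place.

\begin{dfn}\label{D_Defect}
Let $\bt \colon G \to \Aut (B)$ be an action,
and let $I \subset B$ be an invariant ideal.
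Let $L (\bt, I)$ be the kernel of
$\Cr (G, B, \bt) \to \Cr (G, B / I, \bt).$
The {\emph{defect}} of $\bt$ at~$I$ is the \ca{}
\[
\Delta (\bt, I) = L (\bt, I) / \Cr (G, I, \bt).
\]
\end{dfn}

Thus $\bt$ is exact if and only if all its defects are zero.
If $y \in L (\bt, I),$ then $E (y u_g^*) \in I$ for all $g \in G.$
Conversely, a positive element~$y$ with $E (y) \in I$ is in $L (\bt, I),$
by faithfulness of the conditional expectation onto $B / I.$

\begin{ntn}\label{N_Bern}
Let $G$ be an infinite group, and set $D = \bigotimes_{G} \OT.$
Then $D \cong \OT$ by Theorem~3.8 of~\cite{KP}.
For $d \in \OT$ and $h \in G,$
let $d^{(h)} \in D$ be the copy of $d$ in the factor indexed by~$h.$
The Bernoulli shift $\gm \colon G \to \Aut (D)$
is given by $\gm_g (d^{(h)}) = d^{(g h)}.$
An element of~$D$ is {\emph{supported in}} $F \subset G$
if it is in $\bigotimes_F \OT,$
and is {\emph{local}} if it is supported in a finite set.
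We fix a projection $q \in \OT$ with $q \neq 0, 1.$
\end{ntn}

An action $\af$ is spectrally free (Definition~1.3 of~\cite{PP})
if, for $g \neq 1,$ the automorphism induced by $\af_g$
on each nonzero $\af$-invariant quotient is spectrally nontrivial.
By Theorem~2.1 of~\cite{Ks},
an automorphism $\ph$ of a unital \ca~$A$ is spectrally nontrivial
provided that, for every nonzero hereditary subalgebra $H \subset A,$
every $a \in A,$ and every $\ep > 0,$
there is $x \in H_{+}$ with $\| x \| = 1$ and $\| x a \ph (x) \| < \ep.$

\begin{lem}\label{L_SpFree}
Let $\bt$ be an action of an infinite group~$G$ on a unital \ca~$B.$
Then the action $\bt \otimes \gm$ on $B \otimes D$ is spectrally free.
If $B$ is~AF, then $B \otimes D$ is purely infinite
and has real rank zero, and hence has the ideal property.
\end{lem}

\begin{proof}
Since $D$ is simple and nuclear,
the invariant quotients of $B \otimes D$ are the algebras
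$(B / I) \otimes D$ for invariant ideals $I \subset B.$
As $B$ is arbitrary, it is enough to show that
$\ph = \bt_g \otimes \gm_g$ is spectrally nontrivial for $g \neq 1.$

For $h \in G$ set $e_h = 1 \otimes q^{(h)} (1 - q)^{(g h)}.$
This is a nonzero projection,
and by looking at the factor indexed by $g h$
we see that $e_h \ph (e_h) = 0.$
For $y \in B \otimes D,$ as $h$ leaves the finite subsets of~$G,$
we have
\[
\| e_h y - y e_h \| \to 0,
\qquad
\| \ph (e_h) y - y \ph (e_h) \| \to 0,
\andeqn
\| e_h y \| \to \| y \|.
\]
Let $H \subset B \otimes D$ be a nonzero hereditary subalgebra,
let $a \in B \otimes D,$ and choose $b \in H_{+}$ of norm one.
The elements $x_h = b^{1/2} e_h b^{1/2} \in H_{+}$
then satisfy $\| x_h \| \to 1$ and $\| x_h a \ph (x_h) \| \to 0.$
So $\ph$ is spectrally nontrivial.

If $B$ is~AF, then $B \otimes D$ is a direct limit
of finite direct sums of matrix algebras over~$\OT,$
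which gives the last statement.
\end{proof}

\begin{ntn}\label{N_Psi}
Let $Z$ be the compact convex set of all families $z = (z_h)_{h \in G}$
of states on~$\OT,$ with the product of the weak* topologies.
Let $G$ act on~$Z$ by $(g z)_h = z_{g^{-1} h},$
and let $\tau$ be the corresponding action on $C (Z).$
Define
\[
\Om \colon D \to C (Z),
\qquad
\Om (a) (z) = \Big( \bigotimes_{h \in G} z_h \Big) (a).
\]
This map is unital, completely positive, and equivariant.
If $a_1$ and $a_2$ are supported in disjoint sets,
then $\Om (a_1 a_2) = \Om (a_1) \Om (a_2).$

Given an action $\bt$ of~$G$ on a unital \ca~$B$
and an invariant ideal $I \subset B,$ set
\begin{align*}
R & = \Cr (G, B, \bt),
& P & = \Cr (G, \, B \otimes D, \, \bt \otimes \gm),
\\
Q & = \Cr (G, \, B \otimes C (Z), \, \bt \otimes \tau),
& J & = \Cr (G, \, I \otimes C (Z), \, \bt \otimes \tau).
\end{align*}
Then $J$ is an ideal in~$Q.$
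We regard $R$ and $D$ as subalgebras of~$P,$
and $R$ and $C (Z)$ as subalgebras of~$Q.$
Let $\Psi \colon P \to Q$ be the unital completely positive map
induced by $\id_B \otimes \Om.$
It restricts to the identity on~$R,$
and is therefore an $R$-bimodule map.
\end{ntn}

\begin{prp}\label{P_Fact}
In the situation of Notation~\ref{N_Psi},
for all $y \in L (\bt, I)$ and $c_1, c_2 \in P$ we have
\[
\Psi (c_1 y c_2) - \Psi (c_1) y \Psi (c_2) \in J.
\]
\end{prp}

\begin{proof}
Let $a_1, a_2 \in D$ be supported in a finite set~$F.$
For $g \in G$ put
\[
f_g = \Om (a_1 \gm_g (a_2)) - \Om (a_1) \Om (\gm_g (a_2)) \in C (Z).
\]
Since $\gm_g (a_2)$ is supported in $g F,$
we have $f_g = 0$ unless $g \in F F^{-1}.$
We claim that for every $y \in R,$
\begin{equation}\label{Eq_Finite}
\Psi (a_1 y a_2) - \Om (a_1) y \Om (a_2)
 = \sum_{g \in F F^{-1}} \big( E (y u_g^*) \otimes f_g \big) u_g.
\end{equation}
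For $y = b u_g$ with $b \in B$ and $g \in G,$
both sides are equal to $(b \otimes f_g) u_g.$
Both sides are linear and continuous in~$y,$
so (\ref{Eq_Finite}) holds in general.
If $y \in L (\bt, I),$ the right hand side is a finite sum
of elements of~$J.$
This proves the proposition for $c_1 = a_1$ and $c_2 = a_2.$

Next let $c_1 = a_1 r_1$ and $c_2 = r_2 a_2$ with $r_1, r_2 \in R.$
Then $\Psi (c_1) = \Om (a_1) r_1$ and $\Psi (c_2) = r_2 \Om (a_2),$
so we may apply the previous case to $r_1 y r_2 \in L (\bt, I).$
Products of either of these two forms,
with $a_1$ or~$a_2$ local,
span a dense subspace of~$P,$
and the general case follows by continuity.
\end{proof}

\begin{cor}\label{C_Survive}
In the situation of Notation~\ref{N_Psi},
the algebra $\Delta (\bt, I) \otimes C ([0, 1])$
is a hereditary subquotient of~$P.$
\end{cor}

\begin{proof}
Choose states $\ph_0$ and $\ph_1$ on~$\OT$
with $\ph_0 (q) = 0$ and $\ph_1 (q) = 1.$
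For $t \in [0, 1],$ the constant family with value
$(1 - t) \ph_0 + t \ph_1$ is a fixed point in~$Z.$
Restriction to these points, followed by a quotient map,
gives a homomorphism
\[
\kappa \colon Q \longrightarrow R \otimes C ([0, 1])
  \longrightarrow \big[ R / \Cr (G, I, \bt) \big] \otimes C ([0, 1])
\]
which vanishes on~$J.$
Set $\Phi = \kappa \circ \Psi$ and $L = L (\bt, I).$
Let $H$ be the closed linear span of $L P L,$
which is a hereditary subalgebra of~$P.$
An approximate identity $(e_{\lambda})$ for~$L$ is also one for~$H.$
For $c_1, c_2 \in H,$
Proposition~\ref{P_Fact} and the bimodule property give
\[
\Phi (c_1 c_2)
 = \lim_{\lambda} \Phi (c_1 e_{\lambda} c_2)
 = \lim_{\lambda} \Phi (c_1) \kappa (e_{\lambda}) \Phi (c_2)
 = \lim_{\lambda} \Phi (c_1 e_{\lambda}) \Phi (c_2)
 = \Phi (c_1) \Phi (c_2).
\]
So $\Phi |_H$ is a homomorphism.
By the bimodule property,
its range is contained in $\Delta (\bt, I) \otimes C ([0, 1]).$
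If $n \geq 0,$ if $h_1, \ldots, h_n \in G$ are distinct,
and if $y_1, y_2 \in L,$ then
$\Phi \big( y_1 q^{(h_1)} \cdots q^{(h_n)} y_2 \big)$
is the tensor product of the class of $y_1 y_2$
with the function $t \mapsto t^n.$
Hence the range is all of $\Delta (\bt, I) \otimes C ([0, 1]).$
\end{proof}

\section{Nonexact groups}\label{S_Nonex}

Corollary~\ref{C_Survive} is enough to deal with the properties
involving projections.
It is not enough for pure infiniteness,
because for a general nonexact group we know nothing about the defect
except that it is nonzero.
For that property we must let the states vary from one tensor factor
to another.

\begin{lem}\label{L_Ghost}
Let $G$ be a nonexact group,
and let it act on $l^{\infty} (G)$ by $\bt_g (f) (x) = f (x g).$
Let $\pi$ be evaluation at $1 \in G.$
Then there are a separable invariant unital AF subalgebra
$B \subset l^{\infty} (G)$ containing $c_0 (G),$
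and a positive element $T \in L (\bt |_B, \, c_0 (G)),$
such that $(\Ind \pi) (T)$ is not compact.
In particular, $\Delta (\bt |_B, \, c_0 (G)) \neq 0.$
\end{lem}

\begin{proof}
Give $G$ a proper left invariant metric.
Then $\Ind \pi$ identifies $\Cr (G, l^{\infty} (G), \bt)$
with the uniform Roe algebra of~$G$ (Proposition 5.1.3 of~\cite{BO}),
and $\Cr (G, c_0 (G), \bt)$ with the compact operators on $l^2 (G).$
Since $G$ is not exact, it does not have Yu's property~A
(Theorems 5.1.6, 5.1.10, and~5.5.7 of~\cite{BO}).
Theorem~1.3 of~\cite{RW} states that the uniform Roe algebra
of a bounded geometry space without property~A
contains a noncompact ghost,
that is, a noncompact operator whose matrix entries
tend to zero at infinity.
The ghosts form an ideal, so there is a positive noncompact ghost~$T.$
Its diagonal $E (T)$ is in $c_0 (G).$

Write $T$ as the limit of a sequence of finite sums $\sum_g f_g u_g$
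in which each $f_g$ takes finitely many values.
Let $B$ be generated by~$1,$ by $c_0 (G),$
and by all translates of the characteristic functions
of the level sets of these functions.
Then $B$ is commutative and generated by countably many projections,
and $T \in \Cr (G, B, \bt).$
Since $E (T) \in c_0 (G),$ we have $T \in L (\bt |_B, \, c_0 (G)).$
\end{proof}

The fixed point theorem we need is as follows~\cite{Gl}.
Let $Z$ be a nonempty compact convex subset
of a Hausdorff locally convex space,
and let $W \subset Z \times Z$ be closed.
If $\{ z' \in Z \colon (z, z') \in W \}$ is nonempty and convex
for every $z \in Z,$
then there is $z \in Z$ with $(z, z) \in W.$

\begin{lem}\label{L_Fix}
Let $n \in \N,$ and let $s_0, s_1, \ldots, s_n \in \OT$ be isometries
with $\sum_{j = 0}^n s_j s_j^* = 1.$
For a state $\ph$ on~$\OT$ set
$\rho (\ph) = ( \ph (s_j s_l^*) )_{j, l = 0}^n \in M_{n + 1}.$
Let $Z$ be as in Notation~\ref{N_Psi},
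and for $i = 1, \ldots, n$ and $x \in G$
let $\et_{i, x} \colon Z \to \C^{n + 1}$ be continuous.
Then there is $z \in Z$ such that
$\rho (z_x) \et_{i, x} (z) = 0$ for all $i$ and~$x.$
\end{lem}

\begin{proof}
Let $W$ be the set of pairs $(z, z') \in Z \times Z$ such that
$\rho (z_x') \et_{i, x} (z) = 0$ for all $i$ and~$x.$
Since $\rho$ is continuous and affine,
$W$ is closed and its sections are convex.
We check that they are nonempty.
Fix $z \in Z$ and $x \in G.$
The $n$ vectors $\et_{i, x} (z)$ do not span $\C^{n + 1},$
so some rank one projection $e \in M_{n + 1}$ annihilates all of them.
The elements $s_j s_l^*$ are matrix units for a unital copy
of $M_{n + 1}$ in~$\OT,$
and $s_j s_l^* \mapsto e_{j, l}$ defines a state on this copy.
Extend it to a state $z_x'$ on~$\OT.$
Then $\rho (z_x') = e.$
Doing this for each~$x$ gives $z'$ with $(z, z') \in W.$
Now apply the fixed point theorem.
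\end{proof}

\begin{prp}\label{P_NotWPI}
Let $G$ be a nonexact group,
and let $B$ and $\bt$ be as in Lemma~\ref{L_Ghost}.
Then $\Cr (G, \, B \otimes D, \, \bt \otimes \gm)$
is not weakly purely infinite.
\end{prp}

\begin{proof}
Use Notation~\ref{N_Psi} with $I = c_0 (G),$
and let $\pi$ and $T$ be as in Lemma~\ref{L_Ghost}.
For $z \in Z,$ let $\Pi_z$ be the representation of~$Q$ on $l^2 (G)$
induced by the character $b \otimes f \mapsto b (1) f (z)$
of $B \otimes C (Z).$
These representations have the following properties.
\begin{enumerate}
\item\label{I_R}
$\Pi_z |_R = \Ind \pi$ for all~$z.$
\item\label{I_Mult}
For $d \in \OT,$ the operator $\Pi_z (\Om (d^{(1)}))$
is multiplication by the function $x \mapsto z_x (d).$
\item\label{I_Cont}
For $c \in Q,$ $\xi \in l^2 (G),$ and $x \in G,$
the function $z \mapsto (\Pi_z (c) \xi) (x)$ is continuous.
\item\label{I_Cpt}
If $c \in J$ and $(\xi_k)_{k \in \N}$ is a weakly null sequence
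of unit vectors,
then $\lim_{k \to \infty} \sup_{z \in Z} \| \Pi_z (c) \xi_k \| = 0.$
\end{enumerate}
Indeed, we have
\[
\big( \Pi_z ( (b \otimes f) u_g ) \xi \big) (x)
  = b (x) f (x^{-1} z) \xi (x g).
\]
This gives (\ref{I_R}) and~(\ref{I_Mult}).
It gives~(\ref{I_Cont}) for $c = (b \otimes f) u_g,$
and~(\ref{I_Cpt}) for such~$c$ when $b$ has finite support.
The general cases follow by linearity and norm approximation.

Since $(\Ind \pi) (T)$ is not compact,
after scaling~$T$ we can find a weakly null sequence
$(\xi_k)_{k \in \N}$ of unit vectors such that
$\| (\Ind \pi) (T) \xi_k \| \geq 1$ for all~$k.$

Suppose that $n \in \N$ and that $a \otimes 1_n$ is properly infinite
for every nonzero $a \in P_{+}.$
Choose $s_0, \ldots, s_n \in \OT$ as in Lemma~\ref{L_Fix},
and regard them as elements of~$P$ via $d \mapsto d^{(1)}.$
Let $w \in M_{n + 1, 1} (P)$ be the column with entries $T s_j.$
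The ideal of~$P$ generated by $w^* w = \sum_j s_j^* T^2 s_j$
contains each $T s_j,$ and hence contains $T = \sum_j T s_j s_j^*.$
A properly infinite element dominates every positive element
of the ideal it generates (Proposition 3.5(ii) of~\cite{KR}).
Therefore
\[
T^2 \precsim (w^* w) \otimes 1_n \sim (w w^*) \otimes 1_n.
\]
Since $w w^* = (T s_j s_l^* T)_{j, l = 0}^n,$
there are $y_{i, j} \in P$ such that
\begin{equation}\label{Eq_Wit}
\bigg\| T^2 - \sum_{i = 1}^n \sum_{j, l = 0}^n
   y_{i, j}^* T s_j s_l^* T y_{i, l} \bigg\| < \frac{1}{2}.
\end{equation}
Define
\[
c = \sum_{i = 1}^n \sum_{j, l = 0}^n
   \Psi (y_{i, j})^* \, T \, \Om (s_j s_l^*) \, T \, \Psi (y_{i, l})
  \in Q.
\]
Apply $\Psi$ to~(\ref{Eq_Wit}),
and use Proposition~\ref{P_Fact} twice on each term of the sum.
We find $c_0 \in J$ such that $\| T^2 - c - c_0 \| < \frac{1}{2}.$
By~(\ref{I_Cpt}), there is $k$ such that $\xi = \xi_k$
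satisfies $\| \Pi_z (c_0) \xi \| < \frac{1}{4}$ for all~$z.$
Using~(\ref{I_R}), we get
\begin{equation}\label{Eq_Lower}
| \langle \Pi_z (c) \xi, \xi \rangle |
  > 1 - \tfrac{1}{2} - \tfrac{1}{4} = \tfrac{1}{4}
\qquad {\mbox{for all $z \in Z.$}}
\end{equation}

For $i = 1, \ldots, n$ and $x \in G,$
define $\et_{i, x} \colon Z \to \C^{n + 1}$ by
\[
\et_{i, x} (z)
 = \Big( \big( \Pi_z ( T \Psi (y_{i, l}) ) \xi \big) (x) \Big)_{l = 0}^n.
\]
These functions are continuous by~(\ref{I_Cont}).
By~(\ref{I_Mult}), for every $z \in Z$ we have
\[
\langle \Pi_z (c) \xi, \xi \rangle
 = \sum_{i = 1}^n \sum_{x \in G}
    \big\langle \rho (z_x) \et_{i, x} (z), \, \et_{i, x} (z) \big\rangle.
\]
Lemma~\ref{L_Fix} provides $z \in Z$ for which every term vanishes,
contradicting~(\ref{Eq_Lower}).
\end{proof}

\begin{thm}\label{T_Main}
Let $G$ be a countably infinite group, let $Y$ be the Cantor set,
and let $\af$ be the Bernoulli shift action of~$G$
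on $A = \bigotimes_G C (Y, \OT).$
Then $A \cong C (Y, \OT),$ the action $\af$ is spectrally free,
and these conditions are equivalent:
\begin{enumerate}
\item\label{M_Ex}
$G$ is exact.
\item\label{M_All}
For every spectrally free action of~$G$
on a purely infinite \ca{} with the ideal property,
the reduced crossed product is purely infinite
and has the ideal property.
\item\label{M_PI}
$\Cr (G, A, \af)$ is purely infinite.
\item\label{M_WPI}
$\Cr (G, A, \af)$ is weakly purely infinite.
\item\label{M_IP}
$\Cr (G, A, \af)$ has the ideal property.
\item\label{M_WIP}
$\Cr (G, A, \af)$ has the weak ideal property.
\item\label{M_SP}
$\Cr (G, A, \af)$ has residual~(SP).
\item\label{M_TD}
$\Cr (G, A, \af)$ has topological dimension zero.
\end{enumerate}
\end{thm}

\begin{proof}
We have $A = C (Y^G) \otimes D,$
and $\af$ is the tensor product of the shift on $C (Y^G)$ with~$\gm.$
So $A \cong C (Y, \OT).$
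By Lemma~\ref{L_SpFree}, the action is spectrally free,
and $A$ is purely infinite with the ideal property.

Theorem 6.8(1) of~\cite{PP} shows that (\ref{M_Ex}) implies~(\ref{M_All}).
Condition~(\ref{M_All}) implies (\ref{M_PI}), (\ref{M_WPI}),
and~(\ref{M_IP}).
It also implies the last three conditions.
Indeed, by Proposition~2.11 of~\cite{PR},
a separable purely infinite \ca{} with the ideal property
has topological dimension zero,
and all its nonzero hereditary subquotients contain infinite projections.

Assume that $G$ is not exact.
We show that (\ref{M_PI})--(\ref{M_TD}) all fail.
Let $B$ and $\bt$ be as in Lemma~\ref{L_Ghost}.
Since $B$ is a separable commutative unital AF~algebra,
there is a surjective homomorphism $\mu \colon C (Y) \to B.$
The maps $\bt_h \circ \mu,$ for $h \in G,$
combine to give an equivariant surjection $\bigotimes_G C (Y) \to B.$
Therefore $P = \Cr (G, \, B \otimes D, \, \bt \otimes \gm)$
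is a quotient of $\Cr (G, A, \af).$
Weak pure infiniteness passes to quotients,
so (\ref{M_WPI}) and~(\ref{M_PI}) fail by Proposition~\ref{P_NotWPI}.

Set $\Delta = \Delta (\bt |_B, \, c_0 (G)).$
By Corollary~\ref{C_Survive},
$H = \Delta \otimes C_0 ( (0, 1] )$
is a nonzero hereditary subquotient of $\Cr (G, A, \af).$
The cone $K \otimes H$ has no nonzero projections,
so (\ref{M_WIP}) and~(\ref{M_SP}) fail.
Then (\ref{M_IP}) fails by Proposition~8.2 of~\cite{PP}.
Finally, $\Prim (H) \cong \Prim (\Delta) \times (0, 1]$
has no nonempty compact open subset,
because the image of such a set in $(0, 1]$ would be compact and open.
As $\Prim (H)$ is homeomorphic to a locally closed subset
of $\Prim (\Cr (G, A, \af)),$
condition~(\ref{M_TD}) fails too.
\end{proof}

The commutative coefficients can be moved into the group.
Suppose that $G$ acts by automorphisms on a locally finite group~$N,$
and let $N \rtimes G$ act on~$D$ through the quotient map to~$G.$
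Decomposing the crossed product in two steps gives
\begin{equation}\label{Eq_Semi}
\Cr (N \rtimes G, \, D) \cong \Cr (G, \, C^* (N) \otimes D).
\end{equation}

\begin{cor}\label{C_Wreath}
Let $G$ be a nonexact group,
and let $M$ be the direct sum of countably infinitely many copies
of $\Z / 2 \Z.$
Then the wreath product $\big( \bigoplus_G M \big) \rtimes G$
has an action on~$\OT$
whose reduced crossed product is not weakly purely infinite.
\end{cor}

\begin{proof}
Since $C^* (M) \cong C (Y),$
this follows from (\ref{Eq_Semi}) and Theorem~\ref{T_Main}.
\end{proof}

\section{A universal crossed product of the Cuntz algebra}\label{S_Univ}

For suitable groups, the defect of an action on an AF~algebra
can have every separable \ca{} as a hereditary subquotient.
We start from the ghost projection associated with an expander~\cite{HLS},
and attach representations of a free group to some additional edges.
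Large girth hides these representations from the coefficient algebra,
while the ghost projection detects them.
As in~\cite{Wi}, we use finite quotients to recover
the full C*-norm of the free group in the limit.

Let $F_2$ be the free group on generators $a_1$ and~$a_2.$
Graphs have no loops or multiple edges,
and each edge is listed with both orientations.

\begin{lem}\label{L_Graphs}
There are a finitely generated group~$G,$
a finite set $S \subset G \setminus \{ 1 \},$
and, for $k \in \N,$ a finite graph $\Theta_k$
with vertex set $X_k \subset G$
and a function $m_k$ from the edges of~$\Theta_k$
to $\{ 1, a_1^{\pm 1}, a_2^{\pm 1} \},$
with the following properties.
\begin{enumerate}
\item\label{G_Edge}
For each edge $(x, y)$ we have $x^{-1} y \in S$
and $m_k (y, x) = m_k (x, y)^{-1}.$
\item\label{G_Girth}
Both $\card (X_k)$ and the girth of~$\Theta_k$ tend to infinity.
\item\label{G_One}
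For $x \in X_k$ and $j = 1, 2,$
there is exactly one edge $(x, y)$ with $m_k (x, y) = a_j.$
\item\label{G_Gap}
The selfadjoint operator $\Lambda_k$ on $l^2 (X_k)$ given by
\[
(\Lambda_k \et) (x)
 = \sum_{y \colon m_k (x, y) = 1} \big( \et (x) - \et (y) \big)
\]
is at least~$1$ on the orthogonal complement of the constant functions.
\end{enumerate}
\end{lem}

\begin{proof}
The nonbipartite Ramanujan graphs of~\cite{LPS} for the prime~$29$
form a sequence of finite connected $30$-regular graphs
whose girths tend to infinity,
whose diameters are bounded by a fixed multiple of their girths,
and whose adjacency operators have norm at most $2 \sqrt{29}$
on the orthogonal complement of the constants.
By Osajda's theorem (Theorems 2.7 and~3.2 of~\cite{Os}),
every sequence of finite connected graphs of bounded degree
with these properties of girth and diameter
has a subsequence which embeds isometrically
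in a Cayley graph of a finitely generated group.
This gives $G,$ $S,$ and the graphs~$\Theta_k.$

By Petersen's theorem, a regular graph of even degree
is a union of $2$-regular spanning subgraphs with disjoint edge sets.
Choose two of these in~$\Theta_k,$ and orient their cycles.
Let $m_k$ be $a_j$ on the positively oriented edges of the $j$-th one,
$a_j^{-1}$ on the reversed edges, and $1$ on all other edges.
The edges marked~$1$ form a $26$-regular graph.
Its adjacency operator has norm at most $2 \sqrt{29} + 4 < 15$
on the orthogonal complement of the constants,
which proves~(\ref{G_Gap}).
\end{proof}

\begin{ntn}\label{N_Group}
Fix the data of Lemma~\ref{L_Graphs}.
Let $\sm_k$ be the regular representation of the finite quotient
of~$F_2$ by the intersection of all its subgroups of index at most~$k.$
We regard $\sm_k$ as a representation of $C^* (F_2),$
on a Hilbert space~$H_k.$
By Theorem~2.2 of~\cite{LS},
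the representations with finite image are dense
in the unitary dual of~$F_2.$
Hence
\begin{equation}\label{Eq_FD}
\lim_{k \to \infty} \| \sm_k (f) \| = \| f \|
\qquad {\mbox{for all $f \in C^* (F_2).$}}
\end{equation}

We write operators on $l^2 (X_k) \otimes H_k$
as matrices indexed by~$X_k,$ with matrix units~$e_{x, y}.$
Let $U_k$ be the finite group of those matrices which have exactly one
nonzero entry in each row and column,
each such entry being in $\pm \sm_k (F_2).$
For a vertex~$x$ and an edge $(x, y)$ of~$\Theta_k,$
define elements of order two in~$U_k$ by
$t_x = (1 - 2 e_{x, x}) \otimes 1$ and
\[
t_{x, y} = e_{x, y} \otimes \sm_k (m_k (x, y))
   + e_{y, x} \otimes \sm_k (m_k (y, x))
   + (1 - e_{x, x} - e_{y, y}) \otimes 1.
\]

Consider the group of all functions $\nu$ on $\N \times G$
such that $\nu (k, x) \in U_k$ for all $k$ and~$x.$
Let $G$ act on it by $\bt_g (\nu) (k, x) = \nu (k, x g).$
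Define elements $\nu_0$ and $\nu_{s, a},$
for $s \in S$ and $a \in \{ 1, a_1, a_2 \},$ by
\begin{align*}
\nu_0 (k, x) & = t_x
 && {\mbox{if $x \in X_k,$}}
\\
\nu_{s, a} (k, x) & = t_{x, x s}
 && {\mbox{if $(x, x s)$ is an edge of~$\Theta_k$
     and $m_k (x, x s) = a,$}}
\end{align*}
all other values being~$1.$
Let $N$ be the subgroup generated by the $G$-orbits
of these finitely many elements.
Set $B = C^* (N),$ and call the resulting action of~$G$ on~$B$ again~$\bt.$
\end{ntn}

\begin{lem}\label{L_LocFin}
The group $N$ is locally finite.
Thus $B$ is a separable unital AF~algebra.
\end{lem}

\begin{proof}
Let $F \subset G$ be finite,
and let $N_F$ be generated by the elements $\bt_g (\nu_0)$
and $\bt_g (\nu_{s, a})$ with $g \in F.$
We must show that $N_F$ is finite.
Set $r = \card (F \cup F S).$

Fix $k$ and~$x,$ and set $V = X_k \cap (x F \cup x F S).$
The image of~$N_F$ under evaluation at $(k, x)$
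is generated by certain elements $t_y$ and $t_{y, y'}$
with $y, y' \in V.$
If the girth of~$\Theta_k$ exceeds~$r,$
then the subgraph induced on~$V$ is a forest.
So there is a function $\lambda \colon X_k \to F_2$ such that
$m_k (y, y') = \lambda (y) \lambda (y')^{-1}$
for all edges of this subgraph.
Conjugation by the inverse of the diagonal unitary
$\sum_{y} e_{y, y} \otimes \sm_k (\lambda (y))$
turns the generators into signed permutation matrices on~$V,$
extended by the identity and tensored with~$1.$
Hence the image has order at most $2^r r!.$
For each of the finitely many other values of~$k,$
the image is contained in~$U_k.$

Thus the kernels of the evaluation maps on~$N_F$ have bounded index,
and their intersection is trivial.
A finitely generated group has only finitely many subgroups
of each finite index, so $N_F$ is finite.
\end{proof}

\begin{prp}\label{P_Free}
There is an invariant ideal $I \subset B$ such that
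$C^* (F_2)$ is a hereditary subquotient of $\Delta (\bt, I).$
\end{prp}

\begin{proof}
Set $R = \Cr (G, B, \bt).$
Let $\Pi_k$ be the representation of~$R$
induced by the representation $\nu \mapsto \nu (k, 1)$ of~$B.$
It acts on $l^2 (G, \, l^2 (X_k) \otimes H_k)$ by
\[
(\Pi_k (\nu u_g) \xi) (x) = \nu (k, x) \xi (x g).
\]
Let $R_0$ be the ideal of all $y \in R$ such that
$\| \Pi_k (y) \| \to 0,$ and set $I = R_0 \cap B.$
Then $I$ is invariant and $\Cr (G, I, \bt) \subset R_0.$

Define an isometry
$V_k \colon l^2 (X_k, H_k) \to l^2 (G, \, l^2 (X_k) \otimes H_k)$
by $(V_k \et) (x) = \dt_x \otimes \et (x)$ for $x \in X_k$
and $(V_k \et) (x) = 0$ otherwise.
The projection $p = \frac{1}{2} (1 - \nu_0) \in B$
satisfies $\Pi_k (p) = V_k V_k^*.$
For $\nu \in N,$ $g \in G,$ and $x \in X_k$ we have
\begin{equation}\label{Eq_Comp}
\big( V_k^* \Pi_k (\nu u_g) V_k \et \big) (x)
  = \nu (k, x)_{x, x g} \, \et (x g),
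\end{equation}
the right hand side being zero if $x g \not\in X_k.$
Set $v_{s, a} = p \nu_{s, a} u_s p.$
Since $s \neq 1,$ the formula~(\ref{Eq_Comp}) shows that
$( V_k^* \Pi_k (v_{s, a}) V_k \et ) (x)$
is $\sm_k (a) \et (x s)$
if $(x, x s)$ is an edge with $m_k (x, x s) = a,$
and is zero otherwise.
So the real part $y_0$ of
$\sum_{s \in S} (v_{s, 1} v_{s, 1}^* - v_{s, 1})$ satisfies
$\Pi_k (y_0) = V_k (\Lambda_k \otimes 1) V_k^*.$

Set $h = p (1 - y_0)_{+} p \in R_{+}.$
Define an isometry $W_k$ on~$H_k$
by letting $W_k \zeta$ be the image under~$V_k$
of the constant function with value $\card (X_k)^{- 1/2} \zeta.$
Lemma \ref{L_Graphs}(\ref{G_Gap}) gives
\begin{equation}\label{Eq_Proj}
\Pi_k (h) = W_k W_k^*.
\end{equation}
Regard this operator as a matrix indexed by~$G.$
Its diagonal part is $\Pi_k (E (h)),$
and has norm $\card (X_k)^{-1}.$
Therefore $E (h) \in I,$ and so $h \in L (\bt, I).$

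Fix a free ultrafilter $\om$ on~$\N,$
and let $M_{\om}$ be the norm ultraproduct of the algebras
of operators on the spaces~$H_k.$
The maps $y \mapsto W_k^* \Pi_k (y) W_k$
define a completely positive map $\ps \colon R \to M_{\om}$
which vanishes on~$R_0.$
By~(\ref{Eq_Proj}), its restriction to $H = {\overline{h R h}}$
is a homomorphism, and $\ps (h y h) = \ps (y)$ for $y \in R.$
Thus $\ps (R) = \ps (H)$ is a quotient of the image of~$H$
in $\Delta (\bt, I),$ which is a hereditary subalgebra.

It remains to identify $\ps (R).$
By~(\ref{Eq_FD}), the representations~$\sm_k$
define an injective homomorphism $\sm \colon C^* (F_2) \to M_{\om}.$
Let $g \in G,$ and let $\nu \in N$ be a product
of $l$ translates of the elements $\nu_0$ and $\nu_{s, a}.$
Every nonzero entry of $\nu (k, x)$ has the form $\pm \sm_k (w)$
for a word $w \in F_2$ of length at most~$l.$
By~(\ref{Eq_Comp}),
\[
W_k^* \Pi_k (\nu u_g) W_k
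 = \frac{1}{\card (X_k)} \sum_{x \in X_k \cap X_k g^{-1}}
     \nu (k, x)_{x, x g}
 = \sm_k (f_k)
\]
for some $f_k \in \C [F_2]$
which is supported on words of length at most~$l$
and satisfies $\| f_k \|_1 \leq 1.$
Such elements form a compact set,
so $f = \lim_{k \to \om} f_k$ exists, and $\ps (\nu u_g) = \sm (f).$
Hence $\ps (R) \subset \sm (C^* (F_2)).$
On the other hand, Lemma \ref{L_Graphs}(\ref{G_One}) gives
$\ps \big( \sum_{s \in S} v_{s, a_j} \big) = \sm (a_j)$ for $j = 1, 2.$
Since $\ps (R)$ is a \ca, it is equal to $\sm (C^* (F_2)).$
\end{proof}

\begin{thm}\label{T_Univ}
There is a separable \ca~$P$ which has every separable \ca{}
as a hereditary subquotient,
and which can be written in each of the following ways:
\begin{enumerate}
\item\label{U_Free}
As the reduced crossed product of $B \otimes \OT,$
for a unital AF~algebra~$B,$
by a spectrally free action of a finitely generated group.
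\item\label{U_OT}
As the reduced crossed product of~$\OT$
by an action of a finitely generated group.
\end{enumerate}
\end{thm}

\begin{proof}
With $G,$ $N,$ $B,$ and~$\bt$ as in Notation~\ref{N_Group},
take $P = \Cr (G, \, B \otimes D, \, \bt \otimes \gm).$
Lemmas \ref{L_SpFree} and~\ref{L_LocFin} give~(\ref{U_Free}).
The group $N \rtimes G$ is finitely generated,
so (\ref{Eq_Semi}) gives~(\ref{U_OT}).
By Proposition~\ref{P_Free} and Corollary~\ref{C_Survive},
$C^* (F_2)$ is a hereditary subquotient of~$P.$

Let $A$ be a separable \ca.
Then $K \otimes A$ is singly generated (Theorem~8 of~\cite{OZ}),
so is generated by two selfadjoint contractions $b_1$ and~$b_2.$
Its unitization is generated by the unitaries
$\exp (i b_1)$ and $\exp (i b_2),$
and is therefore a quotient of $C^* (F_2).$
It contains a copy of~$A$ as a hereditary subalgebra.
\end{proof}

In particular, $\C$ is a hereditary subquotient of~$P,$
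so $P$ is not residually hereditarily infinite.
More generally, if $P$ is residually hereditarily in an upwards directed
class~$\CC,$ then $\CC$ contains every nonzero \ca.
The action in~(\ref{U_Free}) is spectrally free,
and the action in~(\ref{U_OT}) is exact because $\OT$ is simple.
So neither hypothesis can be dropped from Theorem 6.7(1) of~\cite{PP},
which states that exact spectrally free actions
preserve residual hereditary infiniteness.

\begin{qst}\label{Q_RHI}
Is there a nonexact group for which the crossed product
in Theorem~\ref{T_Main} is residually hereditarily infinite?
\end{qst}

\section{Strong pointwise outerness}\label{S_SPO}

An action $\af$ is strongly pointwise outer if, for $g \neq 1,$
the automorphism $\af_g$ is outer on every nonzero
$\af_g$-invariant subquotient.
For finite groups this is equivalent to spectral freeness
(Theorem~1.15 of~\cite{PP}),
and Question~1.16 of~\cite{PP} asks whether it implies spectral freeness
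in general.
Our counterexample is an automorphism which is close to the identity.
The algebra is a variant of the AH~algebra with totally ordered ideals
studied in~\cite{Ro2}.

\begin{thm}\label{T_SPO}
There are a separable nuclear \ca~$A$ and an action of~$\Z$ on~$A$
which is strongly pointwise outer but not spectrally free.
\end{thm}

\begin{proof}
Choose a dense sequence $(t_k)_{k \geq 0}$ in $[0, 1),$
and write $t \vee t' = \max (t, t').$
Set $B_k = C ([0, 1], M_{3^k}),$
identify $B_{k + 1}$ with $M_3 (B_k),$
and define injective homomorphisms $\ph_k \colon B_k \to B_{k + 1}$ by
\[
\ph_k (f) (t) = \diag \big( f (t), \, f (t \vee t_k), \, f (t \vee t_k) \big).
\]
Let $A_k = \{ f \in B_k \colon f (1) = 0 \}.$
Then $A = \varinjlim A_k$ is an ideal in $\varinjlim B_k.$

Define $h_k \in B_k$ by $h_0 = 0$ and
\[
h_{k + 1} (t) = \ph_k (h_k) (t)
   + \diag \big( 0, \, 0, \, (t \vee t_k - t) \cdot 1 \big).
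\]
Induction shows that $0 \leq h_k (t) \leq 1 - t.$
The second summand commutes with the range of~$\ph_k,$
so the automorphisms $\Ad (\exp (i h_k / 4))$ are compatible.
They define $\af \in \Aut (A)$ with $\| \af - \id_A \| \leq \frac{1}{2}.$

Suppose that $\af$ is spectrally nontrivial,
and let $a \in A_{+}$ have norm one.
Kishimoto's lemma (Lemma~3.1 of~\cite{PP})
gives $x \in A_{+}$ of norm one with
$\| x a x \| > \frac{3}{4}$ and $\| x a \af (x) \| < \frac{1}{4}.$
This is impossible, since $\| \af (x) - x \| \leq \frac{1}{2}.$
So the action generated by~$\af$ is not spectrally free.

Now let $n \in \Z \setminus \{ 0 \},$
and let $I \subsetneq J$ be $\af^n$-invariant ideals in~$A.$
Let $F_k \subset [0, 1)$ be the closed set on which the elements
of $I \cap A_k$ vanish.
Then
\[
F_k = F_{k + 1} \cup \{ t \vee t_k \colon t \in F_{k + 1} \}.
\]
Since $I \neq A,$ these sets are nonempty
and have a common least element~$s.$
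Moreover, $F_k$ contains every $t_l$ with $l \geq k$ and $t_l \geq s.$
So $F_k = [s, 1)$ for all~$k.$
Choose $k$ and $a \in (J \cap A_k) \setminus I.$
There is $r \in (s, 1)$ with $a (r) \neq 0,$
and there is $t \in [s, r)$ with $\exp (i n (r - t) / 4) \neq 1.$

For $l \geq k$ let $x_l = e_{3, 2} \otimes 1 \in M_3 (B_l) = B_{l + 1}.$
It commutes with~$B_l.$
Let $b_l$ be the image of $\af^n (a)$ in~$A_l.$
If $t_l > t,$ then the value at~$t$ of
$\af^n (x_l a) - x_l \af^n (a) \in A_{l + 1}$ is
\[
\big[ \exp (i n (t_l - t) / 4) - 1 \big] \, e_{3, 2} \otimes b_l (t_l).
\]
Also $\| b_l (t_l) \| \geq \| a (t_l) \|.$
Using a subsequence along which $t_l \to r,$ we obtain
\begin{equation}\label{Eq_Outer}
\limsup_{l \to \infty} \big\| \af^n (x_l a) - x_l \af^n (a) + I \big\| > 0.
\end{equation}

Suppose that $\af^n$ induces $\Ad (u)$ on $J / I$
for a unitary $u \in M (J / I).$
The contractions~$x_l$ act as multipliers of $J / I,$
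and asymptotically commute with each element of $J / I.$
Write $a + I = c_1 c_2$ with $c_1, c_2 \in J / I.$
Moving $x_l$ first past $c_1$ and then past $u c_1,$ we get
\[
\lim_{l \to \infty} \| u x_l c_1 c_2 u^* - x_l u c_1 c_2 u^* \| = 0,
\]
which contradicts~(\ref{Eq_Outer}).
Hence $\af^n$ is outer on $J / I.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO}
N.~P.\  Brown and N.~Ozawa,
{\emph{C*-Algebras and Finite-Dimensional Approximations}},
Graduate Studies in Mathematics 88, Amer.\  Math.\  Soc., 2008.

\bibitem{DD}
J.~Dixmier and A.~Douady,
{\emph{Champs continus d'espaces hilbertiens et de C*-alg\`{e}bres}},
Bull.\  Soc.\  Math.\  France {\textbf{91}} (1963), 227--284.

\bibitem{GK}
J.~Giol and D.~Kerr,
{\emph{Subshifts and perforation}},
J.~reine angew.\  Math.\  {\textbf{639}} (2010), 107--119.

\bibitem{GS}
T.~Giordano and A.~Sierakowski,
{\emph{Purely infinite partial crossed products}},
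J.~Funct.\  Anal.\  {\textbf{266}} (2014), 5733--5764.

\bibitem{Gl}
I.~L.\  Glicksberg,
{\emph{A further generalization of the Kakutani fixed point theorem,
with application to Nash equilibrium points}},
Proc.\  Amer.\  Math.\  Soc.\  {\textbf{3}} (1952), 170--174.

\bibitem{Gr}
M.~Gromov,
{\emph{Random walk in random groups}},
Geom.\  Funct.\  Anal.\  {\textbf{13}} (2003), 73--146.

\bibitem{HLS}
N.~Higson, V.~Lafforgue, and G.~Skandalis,
{\emph{Counterexamples to the Baum-Connes conjecture}},
Geom.\  Funct.\  Anal.\  {\textbf{12}} (2002), 330--354.

\bibitem{KP}
E.~Kirchberg and N.~C.\  Phillips,
{\emph{Embedding of exact C*-algebras in the Cuntz algebra~$\OT$}},
J.~reine angew.\  Math.\  {\textbf{525}} (2000), 17--53.

\bibitem{KR}
E.~Kirchberg and M.~R{\o}rdam,
{\emph{Non-simple purely infinite C*-algebras}},
Amer.\  J.\  Math.\  {\textbf{122}} (2000), 637--666.

\bibitem{KR2}
E.~Kirchberg and M.~R{\o}rdam,
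{\emph{Infinite non-simple C*-algebras:
absorbing the Cuntz algebra~${\mathcal{O}}_{\infty}$}},
Adv.\  Math.\  {\textbf{167}} (2002), 195--264.

\bibitem{KS}
E.~Kirchberg and A.~Sierakowski,
{\emph{Strong pure infiniteness of crossed products}},
Ergodic Theory Dynam.\  Systems {\textbf{38}} (2018), 220--243.

\bibitem{Ks}
A.~Kishimoto,
{\emph{Freely acting automorphisms of C*-algebras}},
Yokohama Math.\  J.\  {\textbf{30}} (1982), 39--47.

\bibitem{KK}
A.~Kishimoto and A.~Kumjian,
{\emph{Crossed products of Cuntz algebras by quasi-free automorphisms}},
Fields Inst.\  Commun.\  {\textbf{13}} (1997), 173--192.

\bibitem{KM}
B.~K.\  Kwa\'{s}niewski and R.~Meyer,
{\emph{Ideal structure and pure infiniteness
of inverse semigroup crossed products}},
J.~Noncommut.\  Geom.\  {\textbf{17}} (2023), 999--1043.

\bibitem{LR}
O.~Lanford and D.~Ruelle,
{\emph{Integral representations of invariant states on B* algebras}},
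J.~Math.\  Phys.\  {\textbf{8}} (1967), 1460--1463.

\bibitem{LPS}
A.~Lubotzky, R.~Phillips, and P.~Sarnak,
{\emph{Ramanujan graphs}},
Combinatorica {\textbf{8}} (1988), 261--277.

\bibitem{LS}
A.~Lubotzky and Y.~Shalom,
{\emph{Finite representations in the unitary dual and Ramanujan groups}},
Contemp.\  Math.\  {\textbf{347}} (2004), 173--189.

\bibitem{OZ}
C.~L.\  Olsen and W.~R.\  Zame,
{\emph{Some C*-algebras with a single generator}},
Trans.\  Amer.\  Math.\  Soc.\  {\textbf{215}} (1976), 205--217.

\bibitem{OAI}
OpenAI,
{\emph{Weak pure infiniteness and O-infinity absorption}},
preprint, September 2026, github.com/openai/math.

\bibitem{Os}
D.~Osajda,
{\emph{Small cancellation labellings of some infinite graphs
and applications}},
Acta Math.\  {\textbf{225}} (2020), 159--191.

\bibitem{PP1}
C.~Pasnicu and N.~C.\  Phillips,
{\emph{Permanence properties for crossed products
and fixed point algebras of finite groups}},
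Trans.\  Amer.\  Math.\  Soc.\  {\textbf{366}} (2014), 4625--4648.

\bibitem{PP}
C.~Pasnicu and N.~C.\  Phillips,
{\emph{Crossed products by spectrally free actions}},
J.~Funct.\  Anal.\  {\textbf{269}} (2015), 915--967; arXiv:1308.4921.

\bibitem{PR}
C.~Pasnicu and M.~R{\o}rdam,
{\emph{Purely infinite C*-algebras of real rank zero}},
J.~reine angew.\  Math.\  {\textbf{613}} (2007), 51--73.

\bibitem{KInj}
{\emph{Proper infiniteness does not imply $K_1$-injectivity}},
preprint, December 2026, arXiv:2612.11305.

\bibitem{RW}
J.~Roe and R.~Willett,
{\emph{Ghostbusting and property~A}},
J.~Funct.\  Anal.\  {\textbf{266}} (2014), 1674--1684.

\bibitem{Ro1}
M.~R{\o}rdam,
{\emph{A simple C*-algebra with a finite and an infinite projection}},
Acta Math.\  {\textbf{191}} (2003), 109--142.

\bibitem{Ro2}
M.~R{\o}rdam,
{\emph{A purely infinite AH-algebra
and an application to AF-embeddability}},
Israel J.\  Math.\  {\textbf{141}} (2004), 61--82.

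\bibitem{RS}
M.~R{\o}rdam and A.~Sierakowski,
{\emph{Purely infinite C*-algebras arising from crossed products}},
Ergodic Theory Dynam.\  Systems {\textbf{32}} (2012), 273--293.

\bibitem{St}
E.~St{\o}rmer,
{\emph{Symmetric states of infinite tensor products of C*-algebras}},
J.~Funct.\  Anal.\  {\textbf{3}} (1969), 48--68.

\bibitem{Sz}
G.~Szab\'{o},
{\emph{Equivariant Kirchberg-Phillips-type absorption
for amenable group actions}},
Comm.\  Math.\  Phys.\  {\textbf{361}} (2018), 1115--1154.

\bibitem{Wi}
R.~Willett,
{\emph{A non-amenable groupoid whose maximal and reduced
C*-algebras are the same}},
M\"{u}nster J.\  Math.\  {\textbf{8}} (2015), 241--252.

\end{thebibliography}

\end{document}
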